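# The second moment of zeta functions of cubic fields ordered by height

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Lindelöf hypothesis in mean square for the Artin $L$-functions of the cubic fields $\mathbb Q[x]/(x^3+ax+b)$, ordered by height. We deduce a first moment asymptotic with a power saving, and a zero density estimate that is non-trivial on every line to the right of the critical line. In particular, $\gg X^{5/6-\epsilon}$ monogenic $S_3$-fields of discriminant at most $X$ satisfy $\zeta_K(1/2)<0$. All results are unconditional.

## 1. Introduction

The zeta function of a cubic field factors as $\zeta_K(s)=\zeta(s)L(s,\rho_K)$, and $L(1/2,\rho_K)$ is expected never to vanish. For quadratic fields, the corresponding question is approached through the first two moments (Jutila [Ju], Soundararajan [So]). For non-Galois cubic fields, an upper bound of Lindelöf strength on average has been missing. Shankar, Södergren and Templier [SST2] explain that without such a bound even the first moment is obstructed by the sieve to maximal orders. They nevertheless found $X^{64/95-\epsilon}$ fields of discriminant at most $X$ with $\zeta_K(1/2)<0$, and $X^{97/128-\epsilon}$ along a sequence of $X$. Under GRH, Ahlquist [Ah] obtains non-vanishing for 75% of cubic fields.

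We prove the missing bound for the other standard ordering of cubic fields, by the height of a monic defining polynomial. This family was studied in [SST1] for its low-lying zeros and in [BHS] for its class groups. For $f=x^3+ax+b\in\mathbb Z[x]$ put $H(f)=\max(|a|^3,b^2)$ and $\Delta_f=-4a^3-27b^2$. Let $\mathcal F(X)$ be the set of irreducible $f$ with $H(f)\le X$, so that $|\mathcal F(X)|\sim4X^{5/6}$. Write $K_f=\mathbb Q[x]/(f)$ and $\rho_f=\rho_{K_f}$.

**Theorem 1.1.** *For each $\epsilon>0$ there is a constant $C=C(\epsilon)$ such that, for $\sigma\ge1/2$ and $t\in\mathbb R$,*
$$\sum_{f\in\mathcal F(X)}|L(\sigma+it,\rho_f)|^2\ll_\epsilon X^{5/6+\epsilon}(1+|t|)^{C}.$$

For comparison, the subconvexity bound of Blomer and Khan [BK] gives the exponent $5/6+31/64$.

Let $\mathcal S$ be the set of $f$ with $a\equiv b\equiv1\pmod 6$ and $\Delta_f$ square-free. Such $f$ are irreducible modulo 2, and $K_f$ is an $S_3$-field with ring of integers $\mathbb Z[x]/(f)$.

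**Theorem 1.2.** *Let $\Phi\ge0$ be a non-zero smooth function with compact support in one of the regions $\pm(4a^3+27b^2)>0$. There are constants $C_1>0$ and $C_0$ such that*
$$\sum_{f\in\mathcal S}L(\tfrac12,\rho_f)\,\Phi\Big(\frac a{X^{1/3}},\frac b{X^{1/2}}\Big)=X^{5/6}(C_1\log X+C_0)+O_{\Phi,\epsilon}(X^{5/6-1/132+\epsilon}).$$

**Corollary 1.3.** *For large $X$ and each signature, there are $\gg_\epsilon X^{5/6-\epsilon}$ monogenic $S_3$-fields $K$ with $|\Delta_K|\le X$ and $\zeta_K(1/2)<0$.*

The exponent $5/6$ is the expected one for the number of all monogenic cubic fields. It also exceeds both exponents of [SST2], where all cubic fields are counted. Finally, general density theorems such as [KM] apply only near $\sigma=1$, whereas Theorem 1.1 lets us approach the critical line.

**Theorem 1.4.** *For $1/2\le\sigma\le1$ and $T\ge1$, the number of $f\in\mathcal F(X)$ such that $L(s,\rho_f)$ has a zero with $\Re s\ge\sigma$ and $|\Im s|\le T$ is $\ll_\epsilon X^{5/6-(\sigma-1/2)/10+\epsilon}\,T^{C(\epsilon)}$.*

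The second moment involves products of coefficients at $m,n\le X^{1/2}$. The modulus $mn$ exceeds the size of the family, and even square-root cancellation for each pair $(m,n)$ would only give $X^{11/12}$. Poisson summation in $(a,b)$ produces a phase $h^3/(k^2mn)$, which also appears in Young's work on elliptic curves [Yo]. We show that, after passing to a positive definite majorant, the rest of the phase is linear in $(m,n,h)$, whatever the common factors of the variables. A second Poisson summation then gives a sum over the integer points of $27m'n'+cl^3=jk^2$, and only $j=0$ contributes.

## 2. Background

We write $e(x)=e^{2\pi ix}$ and $\tilde w(s)=\int_0^\infty w(x)x^{s-1}dx$. The largest integer whose square divides $n\neq 0$ is denoted by $\operatorname{sq}(n)$. It satisfies $\sum_{n\le x}\operatorname{sq}(n)\ll x\log 2x$. Throughout, $A=X^{1/3}$ and $B=X^{1/2}$, and $\epsilon$ may change from line to line.

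### 2.1 $L$-functions

For a cubic field $K$, the function $L(s,\rho_K)$ is entire and satisfies the convexity bound. The product $|\Delta_K|^{s/2}L_\infty(s)L(s,\rho_K)$ is invariant under $s\mapsto1-s$, where $L_\infty(s)$ is $\pi^{-s}\Gamma(s/2)^2$ or $(2\pi)^{-s}\Gamma(s)$ according to the sign of $\Delta_K$. Hence for $f\in\mathcal F(X)$ and $1/2\le\sigma\le1$,
$$|L(1-\sigma+it,\rho_f)|\ll X^{\sigma-1/2}(1+|t|)\,|L(\sigma+it,\rho_f)|.\tag{1}$$

### 2.2 Roots of congruences

Let $r_f(n)$ be the number of roots of $f$ modulo $n$, and let $Z_f(s)=\sum_n r_f(n)n^{-s}$. Call $f$ *minimal* if no prime satisfies both $p^2\mid a$ and $p^3\mid b$.

**Lemma 2.1.** *If $f$ is irreducible and minimal, then $Z_f(s)=\zeta_{K_f}(s)P_f(s)$, where $P_f$ is holomorphic for $\Re s>1/2$, and $P_f(s)\ll_{\sigma,\epsilon}H(f)^\epsilon$ for $\Re s\ge\sigma>1/2$.*

*Proof.* If $p\nmid\Delta_f$, then for every $j\ge1$ the number $r_f(p^j)$ equals the number of primes of degree one above $p$. The Euler factor of $P_f$ is therefore $1+O(p^{-2\sigma})$. For the other primes it suffices to show that $r_f(p^j)\le6p^{j/2}$, since each of them then contributes a factor $O_\sigma(1)$.

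Let $v$ be the valuation on $\overline{\mathbb Q}_p$. By minimality, some root of $f$ has valuation less than 1. Suppose that $p^j\mid f(x)$, and label the roots so that the numbers $v_i=v(x-\alpha_i)$ satisfy $v_1\ge v_2\ge v_3$. Differences of roots have valuation at least $v_3$, and each $3\alpha_i$ is a sum of two such differences. Thus $v_3<1+v(3)$, and so $v_1>(j-1-v(3))/2$. For each of the three choices of $\alpha_1$, this confines $x$ to one class modulo $p^i$ with $i\ge(j-v(3))/2$. ∎

### 2.3 An oscillatory integral

Let $\varphi$ be smooth and supported in $[1/2,2]^2\times[-4,4]$, and let $T\ge1/16$. Put
$$J(\varphi)=\iiint\varphi(\mu,\nu,\xi)\,e\Big(\frac{T\xi^3}{\mu\nu}+\alpha\mu+\beta\nu+\lambda\xi\Big)\,d\mu\,d\nu\,d\xi .$$

**Lemma 2.2.** *The following bounds hold for each $r\ge0$, with constants depending only on $r$ and on bounds for finitely many derivatives of $\varphi$.*

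1. *$J\ll\big(1+(|\alpha|+|\beta|+|\lambda|)/T\big)^{-r}\big(1+|27T\alpha\beta+\lambda^3|/T^2\big)^{-r}$.*
2. *If $\lambda=0$, then $J\ll(1+|\alpha|+|\beta|)^{-r}$.*
3. *If $\lambda\ne0$ and $27T\alpha\beta+\lambda^3=0$, then $J\ll1/|\lambda|$.*

*Proof.* Let $\psi=T\xi^3/(\mu\nu)$. Integration by parts gives $\alpha J(\varphi)=J(\varphi_1)$, where $\varphi_1=-(\psi_\mu+\frac1{2\pi i}\partial_\mu)\varphi$. This amplitude and its derivatives are $O(T)$. The same holds for $\beta$ and $\lambda$.

It follows that $(27T\alpha\beta+\lambda^3)J(\varphi)=J(\varphi_2)$, where $\varphi_2$ is a polynomial in $T$ of degree at most three. Its term of degree three is $(27T\psi_\mu\psi_\nu-\psi_\xi^3)\varphi=0$. So $\varphi_2$ and its derivatives are $O(T^2)$. Iterating these operations proves the first bound.

For the second bound, substitute $\xi=(\mu\nu)^{1/3}\xi'$ and integrate by parts in $\mu$ and $\nu$.

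For the third, substitute $\nu=q/\mu$ and fix $q\in[1/4,4]$. The phase becomes $\phi_1(\xi)+\phi_2(\mu)$, with $\phi_1=T\xi^3/q+\lambda\xi$ and $\phi_2=\alpha\mu+\beta q/\mu$. After one integration by parts in each variable, it is enough to bound $\int e(\phi_1)$ and $\int e(\phi_2)$ over intervals.

Let $\xi_0=(q|\lambda|/6T)^{1/2}$. On $|\xi|\le\xi_0$ we have $|\phi_1'|\ge|\lambda|/2$, so this range contributes $\ll\min(\xi_0,1/|\lambda|)\ll(T|\lambda|)^{-1/4}$. Elsewhere $|\phi_1''|\gg(T|\lambda|)^{1/2}$, and the second derivative test gives the same bound.

For $\phi_2$, use the first derivative test if $|\alpha|\ge32|\beta|$, and the second derivative test otherwise. Together with the trivial bound this gives $(|\alpha|+|\beta|)^{-1/2}\ll|\alpha\beta|^{-1/4}\ll(T/|\lambda|^3)^{1/4}$. The product of the two bounds is $1/|\lambda|$. ∎

## 3. Duality

In this section $f$ runs over all polynomials $x^3+ax+b$, reducible or not. Let $w$ be smooth and supported in $[1/2,2]$, and put
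$$S_f(N;w)=\sum_nr_f(n)w(n/N).$$

Fix an even function $W_0\ge0$ such that $W_0\ge1$ on $[-1,1]$ and $\widehat W_0$ is smooth with support in $[-1,1]$. Set $W(a,b)=W_0(a/A)W_0(b/B)$.

We first replace $r_f(m)r_f(n)$ by a majorant with a simpler Fourier transform. Let $g\ge1$, and let $z$ be a class modulo $g$ with $g\mid f'(z)$. For $g\mid n$ define
$$r_f(n;g,z)=\#\{x\bmod n:\ x\equiv z\ (\mathrm{mod}\ g),\ gn\mid f(x)\},$$
and put $r_f(n;g,z)=0$ if $g\nmid n$. This is well defined, since $f(x+n)\equiv f(x)\pmod{gn}$ when $x\equiv z\pmod g$. Let
$$R_f(m,n)=\sum_{g\ge1}g\sum_zr_f(m;g,z)\,r_f(n;g,z),\qquad
\Sigma=\sum_{a,b}W(a,b)\sum_{m,n}w\Big(\frac mN\Big)\overline w\Big(\frac nN\Big)R_f(m,n).$$
Each pair $(g,z)$ makes a non-negative contribution to $\Sigma$. Keeping only $g=1$ gives
$$\sum_{H(f)\le X}|S_f(N;w)|^2\le\Sigma.\tag{2}$$

For $c\ge1$ and $k\ne0$, let $\gamma_{c,k}(m',n',l)$ be $k^{-2}$ times the number of $y_1,y_2\bmod k^2$ and $u,v\bmod k$ such that, with $Y=y_1y_2$,
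$$l\equiv-3cY+ku,\qquad m'\equiv y_1(c^2Y-kcu+kv),\qquad n'\equiv y_2(c^2Y-kv)\pmod{k^2}.\tag{3}$$
Let $J_{c,k}(m',n',l)$ be the integral of Section 2.3 with
$$Q=\frac{N^2}c,\quad T=\frac{Q^2}{Xk^2},\quad\alpha=\frac{m'N}{ck^2},\quad\beta=\frac{n'N}{ck^2},\quad\lambda=\frac{lQ}{Ak^2},\tag{4}$$
and with amplitude
$$\varphi(\mu,\nu,\xi)=\frac{w(\mu)\overline w(\nu)}{\mu\nu}\,\widehat W_0\Big(\frac\xi{\mu\nu}\Big)\widehat W_0\Big(\frac{kB}{Q\mu\nu}\Big).$$
The amplitude vanishes unless
$$c|k|\le4N^2/B.\tag{5}$$
In this range $T\ge1/16$, and the derivatives of $\varphi$ are bounded in terms of those of $w$.

**Proposition 3.1 (Duality).** *We have*
$$\Sigma=\Sigma_0+BN^2\sum_{c\ge1}\sum_{k\ne0}\frac1{c^2k^2}\sum_{m',n',l\in\mathbb Z}\gamma_{c,k}(m',n',l)\,J_{c,k}(m',n',l),\tag{6}$$
*where*
$$\Sigma_0=\sum_{c,m,n\ge1}w\Big(\frac{cm}N\Big)\overline w\Big(\frac{cn}N\Big)\sum_{t\in\mathbb Z}\widehat W\Big(\frac t{(m,n)},0\Big)\mathcal E(t;c,m,n).$$
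*Here $\mathcal E$ is the mean of $e\big(t(x_1^2+x_1x_2+x_2^2)/(m,n)\big)$ over $x_1\bmod cm$ and $x_2\bmod cn$ with $x_1\equiv x_2\pmod c$.*

*Proof.* Fix $m,n$. For $x_1\bmod m$ and $x_2\bmod n$, put $d=(m,n,x_1-x_2)$. Then
$$R_f(m,n)=\sum_{x_1,x_2}\sum_{g\mid d}g\cdot\mathbf 1\big[\,gm\mid f(x_1),\ gn\mid f(x_2),\ g\mid f'(x_1)\,\big].$$
Choose integer representatives, and define
$$f_0(x)=(x-x_1)(x-x_2)(x+x_1+x_2)=x^3+a_0x+b_0.$$
We have $f_0(x_1)=f_0(x_2)=0$ and $g\mid f_0'(x_1)$. So the three divisibility conditions say that $(a,b)\in(a_0,b_0)+g\mathcal L$, where
$$\mathcal L=\{(a,b)\in\mathbb Z^2:\ m\mid ax_1+b,\ n\mid ax_2+b\}.$$
This lattice has index $mn/d$. The dual of a plane lattice is its rotation by a right angle, divided by its covolume. Hence, with $c=d/g$, the dual of $g\mathcal L$ is $\frac c{mn}\mathcal M$, where
$$\mathcal M=\{(h,k)\in\mathbb Z^2:\ m\mid h-kx_1,\ n\mid h-kx_2\}.$$
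Poisson summation gives
$$\sum_{a,b}W(a,b)R_f(m,n)=\sum_{x_1,x_2}\sum_{c\mid d}\frac c{mn}\sum_{(h,k)\in\mathcal M}\widehat W\Big(\frac{ch}{mn},\frac{ck}{mn}\Big)e\Big(-\frac{c(ha_0+kb_0)}{mn}\Big).\tag{7}$$
Each term is independent of the representatives $x_1,x_2$, because the coset $(a_0,b_0)+g\mathcal L$ is.

Now replace $(m,n)$ by $(cm,cn)$. The terms with $k=0$ have $h=tcmn/(m,n)$ with $t\in\mathbb Z$. Since $a_0=-(x_1^2+x_1x_2+x_2^2)$ and there are $cmn$ pairs $(x_1,x_2)$, these terms sum to $\Sigma_0$.

Let $k\ne0$, and write
$$h=kx_1+cmy_1=kx_2+cny_2.$$
For fixed $c,m,n,h,k$, this is a bijection between the pairs $(x_1\bmod cm,\ x_2\bmod cn)$ that occur in (7) and the pairs $y_1,y_2\bmod k$ satisfying
$$h\equiv cmy_1,\qquad my_1\equiv ny_2\pmod k.\tag{8}$$
The second congruence expresses the condition $c\mid x_1-x_2$. From $-(ha_0+kb_0)=k\big((h/k)^3-f_0(h/k)\big)$ and the factorisation of $f_0$, the phase in (7) equals
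$$\frac{h^3}{ck^2mn}-\frac{cY(3h-cmy_1-cny_2)}{k^2}.$$

Any representatives $y_i$ may be used, so we average over $y_i\bmod k^2$. We detect (8) by
$$\frac1{k^2}\sum_{u,v\bmod k}e\Big(\frac{u(h-cmy_1)+v(my_1-ny_2)}k\Big).$$
For fixed $c,k,y_1,y_2,u,v$, what remains is the sum over $(m,n,h)\in\mathbb Z^3$ of
$$\frac{w(cm/N)\overline w(cn/N)}{cmn}\,\widehat W\Big(\frac h{cmn},\frac k{cmn}\Big)\,e\Big(\frac{h^3}{ck^2mn}+\frac{m'm+n'n+lh}{k^2}\Big),$$
where $(m',n',l)$ is given modulo $k^2$ by (3). This is a smooth function of compact support. By Poisson summation, its sum equals the sum of its integrals over all integer triples $(m',n',l)$ satisfying (3). The substitution $m=N\mu/c$, $n=N\nu/c$, $h=Q\xi/A$ turns each integral into $BN^2c^{-2}J_{c,k}(m',n',l)$. ∎

**Lemma 3.2.** *If $\gamma_{c,k}(m',n',l)\ne0$, then*
$$27m'n'+cl^3\equiv0\pmod{k^2}.$$
*If also $l=0$, then $k$ divides $3m'$ and $3n'$. Moreover,*
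$$\gamma_{c,k}(m',n',l)\le3c\,\tau(|k|)^2\,k_1\operatorname{sq}((k,l)),$$
*where $k_1$ is the largest divisor of $k$ composed of primes dividing $3cl$.*

*Proof.* We may assume $k>0$, since $\gamma_{c,-k}=\gamma_{c,k}$. Modulo $k^2$, the relations (3) give
$$m'n'\equiv c^4Y^3-kc^3uY^2,\qquad l^3\equiv-27c^3Y^3+27kc^2uY^2.$$
This proves the first claim. Modulo $k$, they give
$$3cY\equiv-l,\qquad3m'\equiv-cly_1,\qquad3n'\equiv-cly_2,\tag{9}$$
which proves the second.

Given $y_1,y_2$, the relations (3) determine $u$ and allow at most $(y_1,y_2,k)$ values of $v$. Modulo $k/k_1$, the relations (9) determine $y_1,y_2$ and force them to be units. Writing $y_i=sz_i$ with $s=(y_1,y_2,k_1)$, we obtain
$$\gamma_{c,k}(m',n',l)\le\sum_{s\mid k_1}s\cdot\#\{z_1,z_2\bmod k_1/s:\ 3cs^2z_1z_2\equiv-l\ (\mathrm{mod}\ k_1)\}.$$
Let $t=(3cs^2,k_1)$, a multiple of $s$. The congruence requires $t\mid l$, and it then fixes $z_1z_2$ modulo $k_1/t$. A congruence $z_1z_2\equiv z\pmod q$ has at most $q\tau(q)$ solutions. So the term of $s$ is at most
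$$s\,(t/s)^2\,(k_1/t)\,\tau(k)=k_1\tau(k)\,t/s.$$
Finally $t/s\le3cs'$, where $s'=(s,k_1/s)$, and $s'^2\mid t\mid(k,l)$. ∎

## 4. Average of squares

**Theorem 4.1.** *Let $w$ be smooth and supported in $[1/2,2]$, with $\tilde w(1)=\tilde w'(1)=0$. For each $\epsilon>0$ there is $r=r(\epsilon)$ such that, for $1\le N\le X^{1/2}$,*
$$\sum_{H(f)\le X}|S_f(N;w)|^2\ll_\epsilon\|w\|_{C^r}^2\,X^{5/6+\epsilon}N.$$

*Proof.* Normalise so that $\|w\|_{C^r}=1$. Let $\delta>0$ be small in terms of $\epsilon$. After replacing $X$ by $X^{1/(1-2\delta)}$, we may assume
$$N\le X^{1/2-\delta}.\tag{10}$$
Write (6) as $\Sigma=\Sigma_0+\Sigma_1+\Sigma_2$, where $\Sigma_1$ collects the terms with $(m',n',l)\ne(0,0,0)$ and $\Sigma_2$ those with $(m',n',l)=(0,0,0)$. Under these assumptions, Sections 5, 6 and 7 give
$$\Sigma\ll X^\epsilon\big(X^{5/6}N+X^{1/3}N^2+X^{2/3}N^{4/3}\big)\ll X^{5/6+\epsilon}N.$$
The theorem follows from (2). ∎

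**Remark.** A vanishing condition on $\tilde w$ is necessary, because $Z_f$ has a pole at $s=1$, generally double when $f$ has a rational root.

## 5. Contribution of $k=0$

**Proposition 5.1.** $\Sigma_0\ll X^{5/6}N+X^{1/3+\epsilon}N^2$.

*Proof.* The terms with $t=0$ sum to
$$\widehat W(0,0)\sum_{c\le2N}\Big|\sum_mw(cm/N)\Big|^2.$$
Since $\int w=0$, each inner sum is $O(1)$. These terms contribute $O(ABN)$.

Let $t\ne0$ and $g=(m,n)$. The support of $\widehat W$ forces $|t|\le g/A$, so $g\ge A$. Translate $(x_1,x_2)$ by $(x,x)$ and average over $x\bmod g$. This produces a quadratic Gauss sum with leading coefficient $3t$, and hence $|\mathcal E|\le((6t,g)/g)^{1/2}$.

There are at most $4N^2/(cg)^2$ pairs $(m,n)$ for given $c$ and $g$. Also $\sum_{0<|t|\le g/A}(t,g)^{1/2}\le2\tau(g)g/A$. The total is therefore
$$\ll BN^2\sum_{c\ge 1}c^{-2}\sum_{g\ge A}\tau(g)g^{-3/2}\ll X^{1/3+\epsilon}N^2.\qquad∎$$

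## 6. Contribution of the non-zero frequencies

**Proposition 6.1.** $\Sigma_1\ll X^{1/3+\epsilon}N^2$.

*Proof.* By Lemma 3.2 we may write $27m'n'+cl^3=jk^2$ with $j\in\mathbb Z$. From (4),
$$\frac{27T\alpha\beta+\lambda^3}{T^2}=\frac X{N^2}\,j,\qquad\frac{|\alpha|+|\beta|+|\lambda|}T\ge\frac{|m'|+|n'|+|l|}X.$$
By (5), the quantities $c$, $|k|$ and $\gamma_{c,k}$ are $O(X^2)$. By (10), we have $X/N^2\ge X^{2\delta}$. So Lemma 2.2(1), with $r$ large in terms of $\delta$, shows that the terms with $j\ne0$ or $|l|>X^2$ contribute $O(1)$.

Suppose that $l=0$ and $(m',n')\ne(0,0)$. Lemma 3.2 gives $|m'|+|n'|\ge|k|/3$, so
$$|\alpha|+|\beta|\ge\frac N{3c|k|}\ge\frac B{12N}\ge\frac{X^\delta}{12}.$$
We also have $|\alpha|+|\beta|\gg(|m'|+|n'|)/X$. By Lemma 2.2(2), these terms contribute $O(1)$ too.

It remains to treat $j=0$ with $0<|l|\le X^2$. For given $c$ and $l$, the equation $27m'n'=-cl^3$ has $O(X^\epsilon)$ solutions. Lemma 2.2(3) gives $J_{c,k}\ll Ack^2/(|l|N^2)$. With Lemma 3.2, the contribution is
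$$\ll X^\epsilon AB\sum_{c\le4N}\ \sum_{0<|l|\le X^2}\frac{\operatorname{sq}(l)}{|l|}\sum_{0<|k|\le4N^2/(cB)}k_1.$$
By Rankin's trick, $k_1$ takes $O(X^\epsilon)$ values for given $c$ and $l$. Each value contributes $O(N^2/(cB))$ to the inner sum. The total is $\ll X^\epsilon AN^2$. ∎

## 7. Contribution of the zero frequency

Write $\gamma_{c,k}=\gamma_{c,k}(0,0,0)$, and let
$$D(s)=\sum_{c,k\ge1}\gamma_{c,k}\,(ck)^{-2-s}.$$
By Lemma 3.2, this series converges absolutely for $\Re s>1/2$.

**Lemma 7.1.** *The function $D(s)\zeta(1+s)^{-3}$ is holomorphic for $\Re s>-1/3$, and bounded for $\Re s\ge-1/3+\epsilon$.*

*Proof.* Suppose that $c=c'c''$ and $k=k'k''$ with $(c'k',c''k'')=1$. Substitute $k''u=c''u'$ and $k''v=c''^2v'$ modulo $k'$. Then the system (3) at the origin, taken modulo $k'^2$, becomes the system for $(c',k')$. Hence $\gamma_{c,k}=\gamma_{c',k'}\gamma_{c'',k''}$, and
$$D(s)=\prod_p\sum_{E\ge0}\gamma^*(p^E)p^{-E(2+s)},\qquad\gamma^*(p^E)=\sum_{ck=p^E}\gamma_{c,k}.$$
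We claim that
$$\gamma^*(p)=3p+O(1),\qquad\gamma^*(p^E)\ll(E+1)^3p^{5E/3-1}\quad(E\ge2).\tag{11}$$
Given (11), each Euler factor of $D(s)\zeta(1+s)^{-3}$ is $1+O_\epsilon(p^{-4/3}+p^{-1-2\epsilon})$ for $\Re s\ge-1/3+\epsilon$, and the lemma follows.

For $p=3$, the claim follows from Lemma 3.2. Let $p\ne3$.

If $p\mid c$, Lemma 3.2 gives $\gamma_{c,k}\ll(E+1)^2p^{E+\lfloor(E-1)/2\rfloor}$. For $E\ge2$ this exponent is at most $5E/3-1$. Also $\gamma_{p,1}=1$.

Now let $c=1$ and $k=p^E$. The system (3) says that $Y=kY'$, that $u\equiv3Y'\pmod k$, and that
$$y_1(v-2Y')\equiv y_2(v-Y')\equiv0\pmod k.$$
If $E=1$, there is one value of $v$ when $p$ divides exactly one $y_i$, and there are $p$ values when it divides both. So $\gamma_{1,p}=3p-2$.

For general $E$, let $p^i\le p^j$ be the two numbers $(y_1,k)$ and $(y_2,k)$. The congruences for $v$ imply $p^{E-j}\mid Y'$. If $j<E$, then $v_p(Y')=i+j-E$, and so $i+2j\ge2E$. In every case $j\ge2E/3$. For given $i,j$ there are $O(p^{2E-i-j})$ pairs $(y_1,y_2)$ modulo $k$, each with at most $p^i$ values of $v$. Therefore
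$$\gamma_{1,p^E}\ll(E+1)^2p^{E+\lfloor E/3\rfloor}.$$
For $E\ge2$ this exponent is also at most $5E/3-1$. ∎

**Proposition 7.2.** $\Sigma_2\ll X^{2/3+\epsilon}N^{4/3}$.

*Proof.* For $\theta>0$ let
$$\Psi(\theta)=\widehat W_0(\theta)\int\widehat W_0(\eta)\,e(\eta^3/\theta^2)\,d\eta.$$
It vanishes for $\theta>1$, and the third derivative test gives $\Psi(\theta)\ll\theta^{2/3}$. So $\tilde\Psi(s)$ is holomorphic and bounded for $\Re s\ge-1/2$.

The substitution $\xi=\mu\nu\eta$ gives
$$J_{c,k}(0,0,0)=\iint w(\mu)\overline w(\nu)\,\Psi\Big(\frac{c|k|B}{N^2\mu\nu}\Big)\,d\mu\,d\nu.$$
By Mellin inversion,
$$\Sigma_2=\frac{2BN^2}{2\pi i}\int_{(1)}\tilde\Psi(s)\,\tilde w(1+s)\,\tilde{\overline w}(1+s)\,D(s)\Big(\frac{N^2}B\Big)^sds.$$
The product $\tilde w(1+s)\tilde{\overline w}(1+s)$ vanishes to order at least four at $s=0$. This cancels the pole of $D$. We move the contour to $\Re s=-1/3+\epsilon$ and obtain $\Sigma_2\ll X^\epsilon B^{4/3}N^{4/3}$. ∎

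## 8. The second moment

The series $Z_f$ has no exact functional equation, and the factor $P_f$ may vanish. We handle both difficulties by comparing exponents.

*Proof of Theorem 1.1.* The pairs $(a,b)$ and $(d^2a,d^3b)$ define the same field, and their heights differ by a factor $d^6$. Since $\sum d^{-5}$ converges, it suffices to sum over minimal $f\in\mathcal F(X)$. All sums over $f$ in this proof are restricted in this way.

Let $\kappa(\sigma)$ be the infimum of the $\kappa\ge5/6$ for which there is a $C$ such that
$$\sum_f|L(\sigma+it,\rho_f)|^2\ll X^\kappa(1+|t|)^C$$
for all $X\geq 1$ and all $t$. It is finite by the convexity bound. The three lines theorem, applied to the vector-valued function $e^{(s-it)^2}(L(s,\rho_f))_f$, shows that $\kappa$ is convex, and hence continuous. Combining convexity with (1) gives
$$\kappa(1/2)\le\kappa(\sigma)+\sigma-1/2\qquad(1/2\le\sigma\le1).\tag{12}$$
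For $\sigma>1/2$, define $\kappa^*(\sigma)$ in the same way, with $(s-1)^2Z_f(s)$ in place of $L(s,\rho_f)$. Lemma 2.1 gives $\kappa^*\le\kappa$.

We claim that $\kappa^*=\kappa$ on $(1/2,1)$. Fix $1/2<\sigma<\sigma'<1$, and let
$$G_f(s)=(s-1)^2(s+1)^{-4}\zeta(s)P_f(s).$$
It is holomorphic for $\Re s\ge\sigma$, and it satisfies $|G_f|\le U$ there, with $1\le U\ll_\epsilon X^\epsilon$. Since $r_f(n)\le n$, we have $|Z_f(3+it)|\ge1/3$. Hence $|G_f(3+it)|\gg(1+|t|)^{-2}$.

Let $\omega_z$ be the harmonic measure of the half-plane $\Re s>\sigma$ at $z$. For $z=\sigma'+it$, comparing Poisson kernels gives $\omega_z\le\Lambda\,\omega_{3+it}$, with $\Lambda=3/(\sigma'-\sigma)$. A function $F$ that is holomorphic and bounded on the closed half-plane satisfies $\log|F(z')|\le\int\log|F|\,d\omega_{z'}$ at each interior point $z'$. Therefore
$$-\int\log|G_f|\,d\omega_z\le\Lambda\int\log\frac U{|G_f|}\,d\omega_{3+it}\le\Lambda\log\frac U{|G_f(3+it)|}.$$
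Apply the same inequality to $F_f(s)=L(s,\rho_f)(s+1)^{-C}$, with $C$ large, and then use Jensen's inequality. This gives
$$|F_f(z)|^2\le\Big(\frac U{|G_f(3+it)|}\Big)^{2\Lambda}\int|F_fG_f|^2\,d\omega_z.$$
Here $F_fG_f=(s-1)^2Z_f(s)(s+1)^{-C-4}$. Sum over $f$, and let $\epsilon\to0$ with $\Lambda$ fixed. We obtain $\kappa(\sigma')\le\kappa^*(\sigma)$. The claim follows from the continuity of $\kappa$.

We now apply Theorem 4.1. Choose a smooth $w_0$, supported in $[1/2,2]$, such that $\sum_{j\ge0}w_0(x/2^j)=1$ for $x\ge1$. Put
$$w_s(x)=\Big(1+x\frac d{dx}\Big)^2\big(x^{-s}w_0(x)\big),\qquad\text{so that}\qquad\tilde w_s(z)=(z-1)^2\tilde w_0(z-s).$$
For every $\sigma_1>1/2$,
$$S_f(N;w_s)=\frac1{2\pi i}\int_{(\sigma_1)}(z-1)^2Z_f(z)\,\tilde w_0(z-s)N^z\,dz.\tag{13}$$
Moreover,
$$(s-1)^2Z_f(s)=\sum_{N=2^j,\ j\ge0}N^{-s}S_f(N;w_s).$$
This holds for large $\Re s$ by construction. By (13) and analytic continuation, it holds for all $\Re s>1/2$.

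Let $\theta>1/2$, let $1/2<\sigma_1<\sigma<1$, and take $\Re s=\sigma$. For $N\le X^\theta$ we use Theorem 4.1, with $X^{2\theta}$ in place of $X$. For $N>X^\theta$ we use (13). Minkowski's inequality gives
$$\kappa(\sigma)\le\max\big(5\theta/3,\ \kappa(\sigma_1)-2\theta(\sigma-\sigma_1)\big).$$
Let $\sigma_1\to1/2$ and insert the result in (12):
$$\kappa(1/2)\le\max\big(5\theta/3+\sigma-1/2,\ \ \kappa(1/2)-(2\theta-1)(\sigma-1/2)\big).$$
The second entry is less than $\kappa(1/2)$, so $\kappa(1/2)$ is at most the first. Letting $\theta$ and $\sigma$ tend to $1/2$ gives $\kappa(1/2)=5/6$.

This proves the theorem on the critical line. It is trivial for $\sigma\ge2$, and the three lines theorem covers the strip in between. ∎

## 9. First moment and non-vanishing

Following [SST2], we extend the coefficients of $L(s,\rho_f)$ periodically. For any $f$, define
$$D_f(s)=\sum_n\frac{\lambda_f(n)}{n^s}=\prod_p\Big((1-p^{-s})\prod_P(1-p^{-s\deg P})^{-1}\Big),$$
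where $P$ runs over the distinct monic irreducible factors of $f$ modulo $p$. Then $|\lambda_f(n)|\le\tau(n)$, and $\lambda_f(n)$ depends only on $f$ modulo the primes dividing $n$.

For irreducible $f$, the Euler factors of $D_f(s)$ and $L(s,\rho_f)$ agree unless $p^2\mid\Delta_f$. So the two functions have the same zeros in $\Re s>0$, and Theorem 1.1 also holds for $D_f$.

Since $\lambda_f(p)=r_f(p)-1$, direct summation gives
$$\frac1{p^2}\sum_{a,b\bmod p}\lambda_f(p)\,e\Big(\frac{ha+kb}p\Big)=\begin{cases}p^{-1}e(-h^3\bar k^2/p),&p\nmid k,\\0,&p\mid k.\end{cases}\tag{14}$$

*Proof of Theorem 1.2.* In this proof, $f$ runs over the polynomials with $a\equiv b\equiv1\pmod6$ and $(a/A,b/B)$ in the support of $\Phi$. They are irreducible, with $(\Delta_f,6)=1$ and $|\Delta_f|\asymp X$. Put
$$\mathcal A_f=2\sum_n\frac{\lambda_f(n)}{\sqrt n}V\Big(\frac n{|\Delta_f|^{1/2}}\Big),\qquad V(y)=\frac1{2\pi i}\int_{(1)}\frac{L_\infty(1/2+s)}{L_\infty(1/2)}\,y^{-s}\,\frac{ds}s.$$
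For $f\in\mathcal S$, the approximate functional equation [IK, Theorem 5.3] says that $\mathcal A_f=L(1/2,\rho_f)$. In general, $\mathcal A_f$ is an integral of $D_f(1/2+s)$ over $\Re s=\epsilon$ against an exponentially decaying weight. Theorem 1.1 therefore gives
$$\sum_f|\mathcal A_f|^2\ll X^{5/6+\epsilon}.\tag{15}$$
We detect square-free discriminants by $\sum_{d^2\mid\Delta_f}\mu(d)$, and we split this sum at $d=D:=X^{1/66}$.

Consider first $d>D$. Let $d\le A$ be square-free, fix $a$, and put $g=(a,d)$. If $d^2\mid\Delta_f$, then $g\mid b$, and $b$ lies in at most $\tau(d)$ classes modulo $(d/g)^2$. Summing over $a$, we find $\ll X^\epsilon(AB/d^2+A)$ polynomials with $d^2\mid\Delta_f$.

If $d>A$, then $27b^2+qd^2=-4a^3$ with $0<|q|\ll A$. For fixed $a$ and $q$ there are $O(X^\epsilon)$ solutions $(b,d)$, by the usual divisor bound for representations of a non-zero integer by a binary quadratic form in a box of polynomial size.

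Altogether, $\ll X^\epsilon(X^{5/6}/D+X^{2/3})$ polynomials have $d^2\mid\Delta_f$ for some square-free $d>D$. By (15) and the Cauchy–Schwarz inequality, the terms with $d>D$ contribute $O(X^{5/6+\epsilon}D^{-1/2})$.

Now let $d\le D$. The terms with $n>X^{1/2+\epsilon}$ are negligible. Let $\chi_{d,n}(f)$ be $\lambda_f(n)$ times the indicator function of the conditions $d^2\mid\Delta_f$ and $a\equiv b\equiv1\pmod6$. Let $n_1$ be the product of the primes $p\nmid6d$ that divide $n$ exactly once. Then $\chi_{d,n}$ has a period $q\le6d^2n_1\operatorname{sq}(n)$. By (14), its normalised Fourier coefficients are at most $\tau(n)/n_1$ in absolute value.

The weight $\Phi(a/A,b/B)V(n/|\Delta_f|^{1/2})$ has bounded derivatives in $(a/A,b/B)$, uniformly in $n$. So in Poisson summation over $(a,b)$, the non-zero frequencies contribute
$$\ll\tau(n)\,(Bq+q^2)/n_1\ll\tau(n)\,d^4\,(B\operatorname{sq}(n)+n).$$
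Summed over $d$ and $n$ with weight $n^{-1/2}$, this is $O(X^{3/4+\epsilon}D^5)$.

Let $\overline\chi_{d,n}$ be the mean of $\chi_{d,n}$, and let $\Phi^*(s)=\iint\Phi(a,b)\,|4a^3+27b^2|^{s/2}\,da\,db$. The zero frequencies contribute
$$\frac{2X^{5/6}}{2\pi i}\int_{(\epsilon)}\frac{L_\infty(1/2+s)}{L_\infty(1/2)}\,\Phi^*(s)\,X^{s/2}\sum_{d\le D}\mu(d)\sum_n\frac{\overline\chi_{d,n}}{n^{1/2+s}}\,\frac{ds}s.$$
By (14), the mean of $\lambda_f(p)$ is zero. The three unramified splitting types have densities $\frac16,\frac12,\frac13$, up to $O(1/p)$, and on them $\lambda_f(p^2)=3,1,0$. So $\lambda_f(p^2)$ has mean $1+O(1/p)$. The condition $p^2\mid\Delta_f$ has density $O(p^{-2})$.

It follows that the sum over $n$ converges absolutely on $\Re s=\epsilon$, and that it is $O(d^{-2+\epsilon})$ there. We complete the sum over $d$ at a cost of $O(X^{5/6+\epsilon}/D)$.

The completed sum is an Euler product. Its factor at $p$ is the integral of the local factor of $D_f(1/2+s)$ over those $(a,b)\in\mathbb Z_p^2$ that satisfy the local condition defining $\mathcal S$. This factor is positive at $s=0$, and it equals $1+p^{-1-2s}+O(p^{-6/5})$ for $\Re s\ge-1/10$. The product is therefore $\zeta(1+2s)E(s)$, where $E$ is holomorphic and bounded for $\Re s\ge-1/10$, and $E(0)>0$.

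Move the contour to $\Re s=-1/10$. The double pole at $s=0$ gives the main term, with $C_1=E(0)\Phi^*(0)/2$. With our choice of $D$, all the errors are $O(X^{5/6-1/132+\epsilon})$. ∎

*Proof of Corollary 1.3.* Choose $\Phi$ supported where $|4a^3+27b^2|\le1$ and the discriminant has the required sign. By Theorems 1.1 and 1.2 and the Cauchy–Schwarz inequality, $L(1/2,\rho_f)>0$ for $\gg X^{5/6-\epsilon}$ polynomials $f\in\mathcal S$ with $|\Delta_f|\le X$. For these, $\zeta_{K_f}(1/2)<0$, because $\zeta(1/2)<0$.

By [EG], the ring of integers of a cubic field has $O(1)$ generators as a ring, up to translation by integers. Each translation class contains at most one element of trace zero. So each field arises from $O(1)$ polynomials in $\mathcal S$. ∎

**Remark.** We do not obtain a positive proportion. That would require a mollified second moment with $N$ slightly larger than $X^{1/2}$, where the terms with $j\ne0$ in Section 6 are no longer negligible.

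## 10. Zeros off the critical line

*Proof of Theorem 1.4.* Let $\mu_f(n)$ be the coefficients of $1/D_f(s)$. Put $M=X^{1/9}$ and $\mathcal M_f(s)=\sum_{n\le M}\mu_f(n)n^{-s}$.

The function $\mu_f(m)\mu_f(n)$ of $(a,b)$ has period $mn$ and is bounded by $\tau(m)\tau(n)$. By (14), its mean vanishes unless $mn$ is square-full. Its sum over $H(f)\le X$ equals $4AB$ times its mean, up to $O(X^\epsilon Bmn)$. Hence
$$\sum_{H(f)\le X}|\mathcal M_f(\tfrac12+it)|^2\ll X^\epsilon(AB+BM^3)\ll X^{5/6+\epsilon}.$$

Let $\mathcal N(s)=\sum_{f\in\mathcal F(X)}|D_f(s)\mathcal M_f(s)-1|$. Theorem 1.1 and the Cauchy–Schwarz inequality give $\mathcal N(\frac12+it)\ll X^{5/6+\epsilon}(1+|t|)^C$. The Dirichlet series $D_f\mathcal M_f-1$ is supported on $n>M$, so $\mathcal N(\frac{11}2+it)\ll X^{5/6+\epsilon}M^{-9/2}$. The three lines theorem, applied with the $\ell^1$ norm, gives
$$\mathcal N(u+it)\ll X^{5/6-(u-1/2)/10+\epsilon}(1+|t|)^C\qquad(1/2\le u\le11/2).$$

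We may assume that $X\geq 3$ and $\sigma\ge1/2+1/\log X$. At a zero of $L(s,\rho_f)$ in the given region we have $|D_f\mathcal M_f-1|=1$. By subharmonicity, the integral of $|D_f\mathcal M_f-1|$ over the disc of radius $1/\log X$ about that zero is at least $\pi/\log^2X$. Integrating $\mathcal N$ over the rectangle $\sigma-1/\log X\le u\le2$, $|t|\le T+1$ proves the theorem. ∎
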